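\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{defin}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{\textsc{Matching, Desertion, Flirting, and a Short Proof of Convergence}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The main theorem of Schipper and Zhang (2025) asserts that their matching process under unawareness converges almost surely to a self-confirming outcome. We show that it is false as stated: with two men and two women, the process can cycle forever. We then obtain three convergence results from one short argument, which uses neither phases nor potential functions. The original process converges under a transitivity condition met by all of their examples. It converges in every game if frictions may also select optimal blocking pairs that are not commonly believed. Their convergence theorem for the process with flirting holds at full strength.
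\newline\newline
\textbf{Keywords:} Paths to stability, unawareness, common belief, self-confirming outcomes.
\newline\newline
\textbf{JEL-Classifications:} C78, D83.
\end{abstract}

\section{Introduction}

People learn things in a marriage or a job that they had never thought about, and what they learn may send them back to the market. Schipper and Zhang (2025), henceforth SZ, model this by letting preferences depend on awareness and letting awareness grow with experience. A man and a woman rematch only if it is common belief between them that both would gain. The market is at rest when nobody rematches and nobody learns anything new. Such an outcome is called self-confirming.

Does the market come to rest, and is there a simple reason why? The main theorem of SZ, their Proposition 4, says that in every game their random process reaches a self-confirming outcome almost surely. Their Proposition 6 says the same for a process in which players also flirt, and its proof refers back to that of Proposition 4. The argument adapts the two-phase construction of Ackermann et al.\ (2011), the simplest earlier proof we know of for markets without unawareness.

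In Section~\ref{sec:fixed} we give a shorter argument. Anybody who gains somewhere along a cycle of matchings must also be deserted along it. Applied once to each side of the market, this remark reduces convergence to a comparison of two consecutive steps.

After recalling the model in Section~\ref{sec:model}, we show in Section~\ref{sec:self} that this comparison can fail under asymmetric awareness, and that the theorem fails with it. \emph{Proposition 4 of SZ is false as stated, so we do not prove it at full strength.} We prove two corrected versions. The first keeps the process and adds a condition on the state at which awareness settles. The second covers every game and changes only the draw made with probability $\varepsilon$. In Section~\ref{sec:flirt} we prove Proposition 6 of SZ with no added hypothesis. Section~\ref{sec:discussion} compares the proofs and reviews earlier work. We use no prior result on matching or unawareness.

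\section{Decentralized Matching with Fixed Preferences\label{sec:fixed}}

Let $M$ and $W$ be finite sets of men and women. Each player $i$ has a strict ranking $\succ_i$ of the other side together with $i$, which stands for being single. A matching $\mu$ gives each player a partner $\mu(i)$ from this set, with $\mu(\mu(i))=i$. A \emph{pair} $(i,j)$ is unordered and either consists of a man and a woman or has $i=j$. It \emph{blocks} $\mu$ if $j\succ_i\mu(i)$ and $i\succ_j\mu(j)$. To \emph{satisfy} it is to match $i$ with $j$. We say that $i$ and $j$ \emph{move}. Any other player who was matched to one of them is \emph{deserted} and becomes single.

Beliefs will prevent some blocking pairs from acting. So suppose that at each matching some of the blocking pairs are declared \emph{available}, including all those of the form $(i,i)$. An available pair $(i,j)$ is \emph{best for $i$} if $j$ is $i$'s favorite among those with whom $i$ forms an available pair. It is \emph{best} if it is best for one of its members. A nonempty set $C$ of matchings is \emph{closed} if satisfying a best pair never leads out of $C$.

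\begin{defin}\label{def:delay}
A pair $(m',w')\in M\times W$ is \emph{delayed} in $C$ if there are $\mu,\nu\in C$ such that
\begin{itemize}
\item[(i)] $\nu$ arises from $\mu$ by satisfying an available pair $(m,w)\in M\times W$ with $w$ single at $\mu$,
\item[(ii)] $w'$ is married at $\nu$, and
\item[(iii)] $(m',w')$ blocks both matchings and is available at $\nu$ but not at $\mu$.
\end{itemize}
\end{defin}

\begin{lem}\label{lem:main}
A closed set without delayed pairs contains a matching at which no pair is available.
\end{lem}

\noindent\textsc{Proof. } Let $C$ be closed, with an available pair at each of its matchings. We find a delayed pair.

A player who is at least as well off as when single remains so after any step. Any other player becomes so when his or her best pair is satisfied. We can therefore start in $C$ at a matching from which on only man--woman pairs block. Now repeatedly satisfy the best pair of some woman, choosing a married woman whenever possible. Eventually a matching repeats, which gives a cycle.

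Moving is a strict gain, so \emph{whoever moves in the cycle is also deserted in it}. Applied to a man, this shows that a married woman moves at some step. Applied to a woman, it shows that a single woman moves at some step, namely at her first move after being deserted. Going around the cycle, we thus find a step $\mu\to\nu$ in which a single woman $w$ takes a man $m$, followed immediately by a step in which a married woman $w'$ takes a man $m'$.

The step $\mu\to\nu$ deserts neither $w'$ nor any man. Hence $(m',w')$, which blocks $\nu$, also blocks $\mu$. But it is not available at $\mu$. Otherwise, if $w'\neq w$, a married woman would have been chosen instead of $w$, and if $w'=w$, she would not have taken $m$, since $m'\succ_w m$. \hfill$\Box$\\

If every blocking pair is available, none is delayed. The matchings reachable from a given one form a closed set, so the lemma already yields the paths to stability of Roth and Vande Vate (1990) and Ackermann et al.\ (2011).

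\section{Awareness and Common Belief in Blocking\label{sec:model}}

We recall the model of SZ. There is a finite lattice $(\mathcal S,\trianglelefteq)$ of disjoint finite state spaces, with greatest element $\check S$ and union $\Omega$. Commuting surjections project each space onto the spaces below it, and each space projects to itself by the identity. Write $S_\omega$ for the space containing $\omega$, and $\omega_S$ for the projection of $\omega$ to $S\trianglelefteq S_\omega$. At $\omega$, player $i$ believes that the state is $t_i(\omega)$ and has \emph{awareness} $A_i(\omega):=S_{t_i(\omega)}$. In this notation the assumptions are:
\begin{itemize}
\item[(i)] $t_i(\omega)$ is a projection of $\omega$.
\item[(ii)] $t_i(\omega_S)=\omega_S$ for $S\trianglelefteq A_i(\omega)$.
\item[(iii)] $A_i(\omega_S)\trianglelefteq A_i(\omega)$ for $S\trianglelefteq S_\omega$.
\item[(iv)] Distinct states of one space have distinct awareness profiles (no redundancies).
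\item[(v)] Every awareness profile occurs in $\check S$ (richness).
\end{itemize}

Each space $S$ carries a strict ranking $\succ_i^S$ for each player. A comparison that holds at both $S$ and $S'$ must hold at $S\vee S'$. The \emph{actual} ranking of $i$ at $\omega$ is the one at $A_i(\omega)$. Experience in a matching $\mu$ changes the state to $\tau(\omega,\mu)$. The map $\tau(\cdot,\mu)$ sends $\check S$ to itself without lowering anybody's awareness, and it commutes with projections. These data form a \emph{game}.

A set $E\subseteq\Omega$ is \emph{common belief} between $m$ and $w$ at $\omega$ if every nonempty composition of $t_m$ and $t_w$ sends $\omega$ into $E$. Call $(m,w)$ \emph{agreed} at the outcome $(\omega,\mu)$ if the set
$$\{\omega'\in\Omega : w\succ_m^{S_{\omega'}}\mu(m)\text{ and }m\succ_w^{S_{\omega'}}\mu(w)\}$$
is common belief between them at $\omega$. This is what SZ call pairwise common belief in blocking. Call $(i,i)$ agreed if $i$ actually prefers being single to $\mu(i)$.

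\begin{defin}
A matching $\mu$ is \emph{stable} at $\omega$ if no pair is agreed at $(\omega,\mu)$. If also $\tau(\omega,\mu)=\omega$, the outcome is \emph{self-confirming}.\footnote{SZ evaluate the wish to be single at $\omega$ in their Definition 2, but at $t_i(\omega)$ when defining their process. We use $t_i(\omega)$ in both places, since otherwise their transition probabilities need not sum to one. The two conventions coincide in Example 1 below.}
\end{defin}

Fix $\omega$ and abbreviate $A_i=A_i(\omega)$. For $i$ and $j$ on opposite sides, write
$$j\gg_i k\quad\text{if}\quad j\succ_i^S k\ \text{ for all } S\in\{A_i,\ A_j,\ A_i\wedge A_j\}.$$

\begin{lem}\label{lem:belief}
For $S\trianglelefteq S_\omega$ we have $A_i(\omega_S)=A_i\wedge S$. A pair $(m,w)$ is agreed at $(\omega,\mu)$ if and only if $w\gg_m\mu(m)$ and $m\gg_w\mu(w)$.
\end{lem}

\noindent\textsc{Proof. } Let $T=A_i\wedge S$. By (i) and (iii), $A_i(\omega_S)\trianglelefteq T$. By (ii), and by (iii) applied to $\omega_S$, we have $T=A_i(\omega_T)\trianglelefteq A_i(\omega_S)$. This proves the first claim. Consequently the compositions of $t_m$ and $t_w$ send $\omega$ exactly to its projections to $A_m$, $A_w$ and $A_m\wedge A_w$, which proves the second. \hfill$\Box$\\

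In particular, agreed pairs block under the actual rankings. By projecting from $\check S$ we also see that $\tau$ preserves every space and never lowers awareness, and that every profile of awareness levels $\trianglelefteq S$ occurs at exactly one state of $S$.

\section{Reaching Self-Confirming Outcomes\label{sec:self}}

At each state, use the actual rankings and let the available pairs be the agreed ones. For $\varepsilon\in(0,1)$, the process $P^\varepsilon$ of SZ goes from $(\omega,\mu)$ to $(\tau(\omega,\mu'),\mu')$. If $\mu$ is stable at $\omega$, then $\mu'=\mu$. Otherwise $\mu'$ results from satisfying one pair. With probability $\varepsilon$ it is drawn uniformly from the best pairs. With probability $1-\varepsilon$ it is drawn uniformly from the pairs that are best for both members, or from the best pairs if there are none of those.

Proposition 4 of SZ claims that for every game, every initial outcome and every $\varepsilon$, this process converges almost surely to a self-confirming outcome.

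\subsection{A Cycle without Exit}

\noindent\textbf{Example 1 } The players are $1,2,3,4$, counted modulo $4$. Odd players are men and even players are women, so every man--woman pair has the form $(i,i+1)$.

There are four characteristics, also numbered modulo $4$. Each set $X$ of characteristics gives a space, and spaces are ordered by inclusion. The states of space $X$ are the tuples $(X;X_1,\dots,X_4)$ with all $X_i\subseteq X$. Projection to $Y\subseteq X$ intersects every entry with $Y$, and $t_i$ projects to $X_i$. Assumptions (i)--(v) are immediate. Nothing is ever discovered: $\tau(\omega,\mu)=\omega$.

In space $X$, the ranking of player $i$, from best to worst, is
$$\begin{array}{lll}
\text{reluctant:} & i,\ \ i+1,\ \ i-1 & \quad\text{if } i\in X\text{ and } i-1\notin X,\\
\text{eager:} & i+1,\ \ i-1,\ \ i & \quad\text{otherwise.}
\end{array}$$
The condition on joins holds because $i$'s ranking at $X\cup Y$ equals the ranking at one of $X$ and $Y$. Indeed, take a set containing $i-1$ if there is one, failing that a set containing $i$, and failing that either set.

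Let $\omega$ be the state of the greatest space with $X_i=\{i-1,i\}$ for all $i$. Everybody is eager both at his or her own awareness and in the greatest space, so nobody wishes to be single. By Lemma~\ref{lem:belief}, agreement of $(i,i+1)$ is decided in three spaces:
$$\begin{array}{l|ccc}
 & \{i-1,i\} & \{i,i+1\} & \{i\}\\ \hline
\text{player } i & \text{eager} & \text{reluctant} & \text{reluctant}\\
\text{player } i+1 & \text{eager} & \text{eager} & \text{eager}
\end{array}$$
The only option that player $i$ ranks below $i+1$ in all three is $i-1$. The only option that player $i+1$ ranks below $i$ is being single. Therefore
$$(i,i+1)\text{ is agreed at }(\omega,\mu)\quad\Longleftrightarrow\quad \mu(i)=i-1\ \text{ and }\ i+1\text{ is single.}$$
Let $\mu_i$ be the matching whose only couple is $\{i-1,i\}$. Its unique agreed pair is $(i,i+1)$, and satisfying that pair gives $\mu_{i+1}$. For every $\varepsilon$, the process started at $(\omega,\mu_1)$ thus follows
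$$\mu_1\to\mu_2\to\mu_3\to\mu_4\to\mu_1\to\cdots$$
with probability one. It never visits a stable matching. \hfill$\Box$\\

The two singles would always like to marry, which would end the cycle. But one of them believes that the other prefers to stay alone. Once the other has married somebody less attractive, this belief no longer stands in the way.

The example refutes Proposition 4 of SZ and locates the gap. Their second phase asserts that a single woman who takes her best agreed pair has no agreed pair afterwards. Here woman $2$ takes man $1$ at $\mu_1$ and then agrees with man $3$ at $\mu_2$. The pair $(2,3)$ is delayed.

\subsection{Coherent Beliefs Restore Convergence}

In Example 1 we have $3\gg_2 1$ and $1\gg_2 2$, but not $3\gg_2 2$. It suffices to exclude such failures of transitivity, and on one side of the market only those that involve being single.

\begin{defin}
A state is \emph{coherent} if, possibly after exchanging the names of the two sides, the implication
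$$j\gg_i k\ \text{ and }\ k\gg_i l\quad\Longrightarrow\quad j\gg_i l$$
holds for every man $i$, and holds with $l=i$ for every woman $i$.
\end{defin}

Any state at which all players are equally aware is coherent. Suppose next that nobody's set of acceptable partners depends on awareness. Then the implication always holds for $l=i$. So every state is coherent if, in addition, one side's rankings do not depend on awareness, or there are two players on each side. This covers all examples in SZ.

\begin{prop}\label{prop:P}
For every game, initial outcome and $\varepsilon\in(0,1)$, the following holds almost surely under $P^\varepsilon$: the state is eventually constant, and if this final state is coherent, the process is absorbed in a self-confirming outcome.
\end{prop}

\noindent\textsc{Proof. } A finite Markov chain almost surely enters a recurrent class. Transitions preserve the space and never lower awareness, so by (iv) the class has the form $\{\omega\}\times C$. If some $\mu\in C$ is stable at $\omega$, then $(\tau(\omega,\mu),\mu)$ lies in the class. Hence $\tau(\omega,\mu)=\omega$, and the class is the single self-confirming outcome $(\omega,\mu)$.

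Every best pair is drawn with positive probability, so $C$ is closed. By Lemma~\ref{lem:main} it remains to exclude a delayed pair $(m',w')$ when $\omega$ is coherent. Take $\mu,\nu,m,w$ as in Definition~\ref{def:delay}. Agreement at $\nu$ means
$$w'\gg_{m'}\nu(m')\quad\text{and}\quad m'\gg_{w'}\nu(w').$$
Neither player was deserted, so $\nu(m')=\mu(m')$ unless $m'=m$, and $\nu(w')=\mu(w')$ unless $w'=w$. Moreover $\nu(m)\gg_m\mu(m)$ and $\nu(w)\gg_w\mu(w)=w$. By coherence we may therefore replace $\nu$ by $\mu$ in the display. So $(m',w')$ is agreed at $\mu$, a contradiction. \hfill$\Box$

\subsection{Wider Frictions Restore Convergence}

Instead of restricting beliefs, we can let frictions occasionally bring together two players who would both gain but lack common belief in this. Define $\widetilde P^\varepsilon$ like $P^\varepsilon$, except that in the draw made with probability $\varepsilon$, all pairs that block under the actual rankings count as available. The other draw and the notion of stability are unchanged.

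\begin{prop}\label{prop:wide}
For every game, initial outcome and $\varepsilon\in(0,1)$, the process $\widetilde P^\varepsilon$ is almost surely absorbed in a self-confirming outcome.
\end{prop}

\noindent\textsc{Proof. } The first paragraph of the preceding proof applies, so suppose that a recurrent class $\{\omega\}\times C$ has no matching that is stable at $\omega$. Declare all blocking pairs available. Then $C$ is closed, no pair is delayed, and each matching in $C$ has an available pair. This contradicts Lemma~\ref{lem:main}. \hfill$\Box$

\section{Adding Flirting\label{sec:flirt}}

SZ also let players raise the awareness of prospective partners. For $i$ and $j$ on opposite sides, let $H_i(\omega,\mu,j)$ consist of the states $\omega'$ of the space $A_i(\omega)$ such that $(i,j)$ is agreed at $(\omega',\mu)$ and $A_j(\omega')\trianglerighteq A_j(t_i(\omega))$. One round of flirting leads to the state $f(\omega,\mu)\in S_\omega$ given by
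$$A_j(f(\omega,\mu))=A_j(\omega)\vee\bigvee_{i}\ \bigvee_{\omega'\in H_i(\omega,\mu,j)}A_j(\omega')\qquad\text{for all }j.$$
Awareness only grows, so iterating $f(\cdot,\mu)$ ends at a fixed point $f^\infty(\omega,\mu)$. A self-confirming outcome is \emph{flirt-proof} if $f^\infty(\omega,\mu)=\omega$, or equivalently $f(\omega,\mu)=\omega$. A step of the process $Q^\varepsilon$ replaces $\omega$ by $f^\infty(\omega,\mu)$ and then performs a step of $P^\varepsilon$.\footnote{The displayed formula in SZ assigns no transition when $\mu$ is stable at $f^\infty(\omega,\mu)\neq\omega$. There is then no pair to satisfy, so we keep the matching.}

\begin{lem}\label{lem:flirt}
If $f(\omega,\mu)=\omega$, then $(m,w)$ is agreed at $(\omega,\mu)$ if and only if it blocks $\mu$ under the actual rankings and $A_m(\omega)=A_w(\omega)$.
\end{lem}

\noindent\textsc{Proof. } By Lemma~\ref{lem:belief}, we need only show that the members of an agreed pair are equally aware. Such a pair blocks $\mu$ under the rankings of the space $S=A_m(\omega)$. So it is agreed at the state $\omega'\in S$ at which everybody's awareness is $S$. Thus $\omega'\in H_m(\omega,\mu,w)$, and $A_w(\omega)=A_w(f(\omega,\mu))\trianglerighteq A_m(\omega)$. The reverse inequality follows by symmetry. \hfill$\Box$

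\begin{prop}[Proposition 6 of SZ]\label{prop:Q}
For every game, initial outcome and $\varepsilon\in(0,1)$, the process $Q^\varepsilon$ is almost surely absorbed in a flirt-proof self-confirming outcome.
\end{prop}

\noindent\textsc{Proof. } Neither $f$ nor $\tau$ changes the space or lowers awareness. Hence every recurrent class has the form $\{\omega\}\times C$, with $f(\omega,\mu)=\omega$ for all $\mu\in C$. On this class $Q^\varepsilon$ coincides with $P^\varepsilon$, so $C$ is closed. By Lemma~\ref{lem:flirt}, whether a blocking pair is agreed does not depend on the matching in $C$, so no pair is delayed. Lemma~\ref{lem:main} gives a matching $\mu\in C$ that is stable at $\omega$. As before, $\tau(\omega,\mu)=\omega$, and the class is the single outcome $(\omega,\mu)$. \hfill$\Box$\\

In words, once flirting has run its course, only equally aware players rematch, and they are right about each other's rankings. The existence results of SZ, their Propositions 3 and 5, follow at once.

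\section{Discussion\label{sec:discussion}}

\subsection{What Has Become Simpler?}

The two-phase proof has three parts. A potential function shows that married women eventually stop moving. An induction shows that they never start again while single women move. A second monotonicity argument, on the men's side, shows that single women stop too.

The priority for married women is taken from Ackermann et al.\ (2011). So is the observation that, under full awareness, a single woman's best response gives no married woman a new blocking pair. The change is to argue on a cycle. One remark about desertion then replaces both termination arguments, and their observation is needed at a single step, with no invariant to maintain. Under full awareness the saving is modest, and we do not recover their bound on the length of the path. Under unawareness, beliefs no longer have to be tracked along a path at all, and each proposition reduces to a check of a few lines.

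\subsection{Acceptable Partners}

Example 1 relies on players who wrongly believe that others prefer to be single, which the model of SZ permits. We do not know whether $P^\varepsilon$ must converge when everybody is acceptable in every space. That assumption alone does not imply coherence.

\subsection{Related Literature}

Three lines of work bear on this paper. The first concerns paths to stability in the market of Gale and Shapley (1962). Knuth (1976) found cycles of blocking pairs. Roth and Vande Vate (1990) showed that a stable matching can nevertheless always be reached, and deduced convergence of random dynamics. Ackermann et al.\ (2011), the closest precursor of Lemma~\ref{lem:main}, proved the same for best responses. Cseh and Skutella (2012) extended their method to allocations.

The second concerns restrictions on blocking. Hoefer and Wagner (2014) obtain paths to stability when a fixed network determines who may block. Lemma~\ref{lem:flirt} shows that flirting produces such a network. Hoefer and Wagner (2012) give a market without a path to stability when access to partners depends on the current matching. Example 1 is similar in spirit, with beliefs as the source of the dependence. For static questions about intransitive preferences, see Farczadi, Georgiou, and K\"onemann (2014) and Cseh and Juhos (2018).

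The third concerns beliefs in matching. Chen and Hu (2020) prove convergence of a rematching process under incomplete information. The model, the solution concepts and the processes $P^\varepsilon$ and $Q^\varepsilon$ are due to SZ, who build on Heifetz, Meier, and Schipper (2006, 2013). The observation that the state is constant on a recurrent class is also from SZ.

\end{document}
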